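# Backward stochastic Volterra equations with anticipating generators: no size condition in dimension one, and the sharp condition for systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yong and Zhou proved that a backward stochastic Volterra integral equation with a non-adapted generator is well posed if the non-adapted part has a small enough Lipschitz kernel in $z$. They expected that some such restriction is necessary, and left the question open. We show that scalar equations need no restriction. For systems we give a necessary and sufficient condition on the Lipschitz kernels. It is expressed through one ordinary differential equation, does not depend on the integrability exponent, and decides the critical case. We also solve Type-II equations with moments of any order $p>1$, without the sublinear growth assumption previously imposed for $p>2$.

## 1. Introduction and results

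### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_s)$, and write $E_s=E[\,\cdot\mid\mathcal F_s]$. We study

$$
Y(t)=\psi(t)+\int_t^T g\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds-\int_t^T Z(t,s)\,dW(s)
\tag{1}
$$

for a.e. $t\in[0,T]$. Here $Y\in\mathbb R^n$ and $Z\in\mathbb R^{n\times d}$, with Euclidean norms. The equation is of *Type I* if $g$ does not depend on $Z(s,t)$, and of *Type II* otherwise. The generator may be *anticipating*: $g(t,s,\cdot)$ is only required to be $\mathcal F_T$-measurable.

For $1<p,q<\infty$, let $L^{p,q}$ be the space of $\mathcal B([0,T])\otimes\mathcal F_T$-measurable processes with

$$
\|f\|_{p,q}=\Big(E\Big(\int_0^T|f(t)|^q\,dt\Big)^{p/q}\Big)^{1/p}<\infty .
$$

Consider pairs $U=(Y,Z)$ with $Y$ progressive and $Z$ measurable for the product of the Borel $\sigma$-field in $t$ and the progressive $\sigma$-field in $(s,\omega)$. Put

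$$
[U](t)=|Y(t)|+\Big(\int_0^T|Z(t,s)|^2ds\Big)^{1/2}.
$$

The space $\mathcal M^{p,q}$ consists of the pairs with $\|U\|:=\|[U]\|_{p,q}<\infty$ and

$$
Y(t)=EY(t)+\int_0^tZ(t,s)\,dW(s)\quad\text{for a.e. }t .
$$

Solutions in this space are the adapted M-solutions of Yong [2]. The space used in [1] is $\mathcal M^{p,p}$.

We make two assumptions. In them $a,b,\mu,\nu\ge0$ are deterministic measurable functions of $(t,s)$, $0\le t<s\le T$, and $q'=q/(q-1)$.

**(G)** We have $g=g_0+g_1$, where both parts are jointly measurable and $s\mapsto g_1(t,s,y,z,\hat z)$ is progressive. Moreover,

$$
|g_0(t,s,y,z,\hat z)-g_0(t,s,y',z',\hat z')|\le \mu|y-y'|+a|z-z'|+\nu|\hat z-\hat z'|,
$$

and $g_1$ satisfies the same bound with $b$ in place of $a$. The process $t\mapsto\int_t^T|g(t,s,0,0,0)|\,ds$ belongs to $L^{p,q}$, and

$$
\alpha:=\operatorname*{ess\,sup}_t\|a(t,\cdot)\|_{L^2(t,T)}<\infty,\qquad
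\beta:=\operatorname*{ess\,sup}_t\|b(t,\cdot)\|_{L^2(t,T)}<\infty .
$$

**(K$_q$)** We have $\int_0^T\big(\int_t^T\mu^{q'}ds\big)^{q-1}dt<\infty$. Either $\nu=0$, or all of the following hold:

- $q\le2$;
- $\operatorname*{ess\,sup}_t\int_t^T\nu^{q'}ds<\infty$;
- for each $\varepsilon>0$ there is a partition $0=t_0<\dots<t_m=T$ such that $\int_t^{t_j}\nu(t,s)^{q'}ds\le\varepsilon$ for every $j$ and a.e. $t\in(t_{j-1},t_j)$.

We call (1) *well posed* in $\mathcal M^{p,q}$ if it has exactly one solution there for every $\psi\in L^{p,q}$.

### 1.2 Previously known results

For adapted generators ($g_0=0$), well-posedness in $\mathcal M^{2,2}$ is due to Yong [2], and the case $1<p<2$ to T. Wang [3]. Wang and Zheng [4] weakened the $L^2$ hypotheses to $\beta<\infty$ and (K$_2$), also in Hilbert spaces. Hamaguchi and Taguchi [5] proved $L^p$ a priori estimates, $p\ge2$, for adapted Type-II equations with constant Lipschitz bounds.

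For anticipating generators, the best result I know is that of Wang, Yong and Zhou [1, Theorem 3.1]. It treats $\mathcal M^{p,p}$ under kernel conditions stronger than (K$_{p\wedge2}$), or than (K$_p$) for Type I. For Type II with $p>2$, it allows growth of order only $|\hat z|^{2/p}$. In all dimensions it requires $\widehat K_p\,\alpha<1$, where

$$
\widehat K_p=\min_{N\in\mathbb N,\ N>\bar K}(1+2\tilde K_pN\gamma_N)\gamma_N^N,\qquad
\gamma_N=\Big(1-\sqrt{\bar K/N}\Big)^{-1},\qquad \bar K=4\tilde K_p^2\beta^2 .
$$

Here $\tilde K_p\ge1$ is the constant in the martingale inequality $\|\langle M\rangle_T^{1/2}\|_{L^p}\le\tilde K_p\|M_T\|_{L^p}$. Since $\gamma_N^N\ge e^{\sqrt{N\bar K}}\ge e^{4\beta^2}$, their condition forces

$$
\alpha<\tfrac13e^{-4\beta^2}. \tag{2}
$$

The authors write that they believe a restriction on the $z$-dependence of $g_0$ to be "somewhat necessary", but that they cannot provide satisfying evidence.

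They also relate generators of the special form $\xi^tb^t(s,z)+g^t(s,z)$, with $b^t,g^t$ adapted, to coupled forward–backward SDEs. In dimension one, such forward–backward systems fall under Zhang's global solvability results [6]. A general anticipating generator has no such form.

### 1.3 New results

For fixed $t$, solve backward from $T$ the equation

$$
\frac{d}{ds}\,k_t(s)^2=\big(a(t,s)+b(t,s)\,k_t(s)\big)^2,\qquad k_t(T)=1, \tag{3}
$$

on $[t,T]$. If $k_t$ reaches $0$, set it equal to $0$ at all earlier times. Define

$$
\kappa(t)=k_t(t),\qquad \kappa_*=\operatorname*{ess\,inf}_{t\in[0,T]}\kappa(t).
$$

**Theorem 1.** *Let $1<p,q<\infty$ and assume (G) and (K$_q$). Suppose that one of the following holds:*

- *(i) $n=1$;*
- *(ii) $\kappa_*>0$;*
- *(iii) $b=0$, and $E_s[g_0(t,s,y,z,\hat z)-g_0(t,s,y,0,\hat z)]=0$ for all arguments.*

*Then (1) is well posed in $\mathcal M^{p,q}$, and the solution satisfies*

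$$
\|U\|\le C\Big\|\psi+\int_\cdot^Tg(\cdot,s,0,0,0)\,ds\Big\|_{p,q}.
$$

*If $\bar U\in\mathcal M^{p,q}$ solves (1) with other data $(\bar\psi,\bar g)$, then*

$$
\|U-\bar U\|\le C\Big\|\psi-\bar\psi+\int_\cdot^T(g-\bar g)\big(\cdot,s,\bar Y(s),\bar Z(\cdot,s),\bar Z(s,\cdot)\big)ds\Big\|_{p,q}.
$$

*The constant depends only on $p,q,n,T$ and the four kernels.*

Thus scalar equations need neither adaptedness of the generator nor a size condition. Taking $q=2$ covers Type-II equations with linear growth in $\hat z$, for every $p>1$.

For systems, condition (ii) cannot be weakened.

**Theorem 2.** *Let $n\ge2$, and let $a,b$ be any kernels with $\alpha,\beta<\infty$ and $\kappa_*=0$.*

*(a) There is a generator, linear in $z$ and independent of $y,\hat z$, which satisfies (G) with these kernels and has the following property. For all $1<p,q<\infty$, some $\psi\in L^{p,q}$ admits no solution in $\mathcal M^{p,q}$.*

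*(b) Suppose that $\{\kappa=0\}$ has positive measure. Then a single bounded $\psi$ works in (a) for all $p,q$. Moreover, for each $\lambda>1$ there is a linear generator with kernels $(\lambda a,b)$ for which $\psi=0$ admits a nonzero solution lying in every $\mathcal M^{p,q}$.*

Hence, for $n\ge2$, **equation (1) is well posed for every generator with $z$-kernels $(a,b)$ if and only if $\kappa_*>0$.**

For constant kernels $a,b>0$, separating variables in (3) turns this condition into

$$
T<\int_0^1\frac{2k\,dk}{(a+bk)^2}=\frac2{b^2}\Big(\log\Big(1+\frac ba\Big)-\frac b{a+b}\Big).
$$

We also obtain the optimal replacement for the constant $1/\widehat K_p$. Let $\alpha_*(\beta)$ be the unique root in $(0,1]$ of

$$
x^2e^{1-x^2}=e^{-\beta^2}.
$$

**Corollary 3.** *Let $n\ge2$, $1<p,q<\infty$ and $\alpha_0,\beta_0\ge0$. Equation (1) is well posed for every generator satisfying (G) and (K$_q$) with $\alpha\le\alpha_0$ and $\beta\le\beta_0$ if and only if $\alpha_0<\alpha_*(\beta_0)$.*

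Since $\alpha_*(\beta)>e^{-(1+\beta^2)/2}$, this strictly improves (2) for every $\beta$ and $p$. For example, $\alpha_*(0)=1$ and $\alpha_*(1)\approx0.398$, while the bounds in (2) are $1/3$ and less than $0.007$.

**Method and credit.** The main step is Lemma 5, which propagates backward in time a constraint $|X_T|\le\int a|Z|\,ds+\xi$. The integrand $Z$ is then estimated forward in time, and existence follows by the method of continuation (cf. [7]). Girsanov transforms and dominating ODEs are used in a related way for forward–backward SDEs [6, 8]. The counterexamples use planar tangential motion, whose radius is deterministic [9, 10, 11].

## 2. Preliminaries

Stochastic integrals, conditional expectations and martingale representations that depend on a parameter are always taken in jointly measurable versions (cf. [12]).

### 2.1 Two martingale inequalities

We use the following known inequalities, valid for $1<p,q<\infty$. They follow by applying [13, Theorem 1.1] coordinatewise with the UMD function space $L^q(0,T)$. The first goes back to [14].

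If $H(t,\cdot)$ is progressive, jointly measurably in $t$, and $E\|H(t,\cdot)\|_{L^2(0,T)}<\infty$ for a.e. $t$, then

$$
\Big\|\int_0^TH(\cdot,s)\,dW(s)\Big\|_{p,q}\asymp\Big\|\Big(\int_0^T|H(\cdot,s)|^2ds\Big)^{1/2}\Big\|_{p,q}. \tag{4}
$$

For $f\in L^{p,q}$,

$$
\Big\|\sup_{s\le T}|E_sf(\cdot)|\Big\|_{p,q}\le C\|f\|_{p,q}. \tag{5}
$$

For $p=q$ these are the classical Burkholder and Doob inequalities, integrated in $t$.

Define

$$
JU(t)=Y(t)+\int_t^TZ(t,s)\,dW(s)=EY(t)+\int_0^TZ(t,s)\,dW(s).
$$

By martingale representation, (4) and (5), the map $J:\mathcal M^{p,q}\to L^{p,q}$ is a linear isomorphism. In particular, $\mathcal M^{p,q}$ is a Banach space.

### 2.2 The function $k_t$

We discard the null set of $t$ for which $\|a(t,\cdot)\|_{L^2}>\alpha$ or $\|b(t,\cdot)\|_{L^2}>\beta$. We often suppress $t$ from the notation.

While $k>0$, equation (3) is a locally Lipschitz Carathéodory equation. It therefore has a unique maximal positive solution on an interval $(\tau,T]$, with $\tau=\tau(t)\in[t,T)$. This solution is nondecreasing, so it extends continuously to $\tau$. Either $\tau=t$ and $\kappa(t)>0$, or $k(\tau)=0=\kappa(t)$.

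The function $(t,s)\mapsto k_t(s)$ is measurable. Indeed, the solution of $\phi_\varepsilon'=(a+b\sqrt{\phi_\varepsilon\vee\varepsilon})^2$, $\phi_\varepsilon(T)=1$, is jointly measurable by Picard iteration, and $\phi_\varepsilon\vee\varepsilon=k^2\vee\varepsilon$.

On $(\tau,T]$ put $\sigma=b+a/k$. Then (3) gives

$$
k'=\tfrac12\sigma^2k,\qquad \int_s^T\sigma^2du=-2\log k(s),\qquad \int_\tau^sa^2du\le k(s)^2. \tag{6}
$$

### 2.3 The Volterra terms

For $U\in\mathcal M^{p,q}$ set

$$
\mathcal VU(t)=\int_t^T\big(\mu(t,s)|Y(s)|+\nu(t,s)|Z(s,t)|\big)\,ds .
$$

The next lemma is a version of the usual weighted-norm argument.

**Lemma 4.** *Assume (K$_q$). For each $\eta>0$ there is a deterministic step function $w\ge1$ such that*

$$
\|w\,\mathcal VU\|_{p,q}\le\eta\,\|w\,[U]\|_{p,q}\quad\text{for all }U\in\mathcal M^{p,q}.
$$

*In particular, $\|\mathcal VU\|_{p,q}\le C\|U\|$.*

*Proof.* Take a partition $(t_j)$ and $\Lambda>1$. For $t\in[t_{j-1},t_j)$ put $w(t)=\Lambda^j$ and $\bar t=t_j$. For $s>t$,

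$$
w(t)/w(s)\le\mathbf 1_{\{s<\bar t\}}+\Lambda^{-1}.
$$

Let $\mu_w=\mu\,w(t)/w(s)$, and define $\nu_w$ likewise. Hölder's inequality and Fubini's theorem give, pathwise,

$$
\int_0^T\Big(w(t)\int_t^T\mu|Y(s)|\,ds\Big)^qdt\le c_\mu\int_0^T|wY|^q\,ds,
$$

$$
\int_0^T\Big(w(t)\int_t^T\nu|Z(s,t)|\,ds\Big)^qdt\le c_\nu\int_0^Tw(s)^q\int_0^s|Z(s,t)|^q\,dt\,ds,
$$

where

$$
c_\mu=\int_0^T\Big(\int_t^T\mu_w^{q'}ds\Big)^{q-1}dt,\qquad
c_\nu=\operatorname*{ess\,sup}_t\Big(\int_t^T\nu_w^{q'}ds\Big)^{q-1}.
$$

If $\nu\neq0$, then $q\le2$, so $\int_0^s|Z(s,t)|^qdt\le T^{1-q/2}[U](s)^q$.

It remains to make $c_\mu$ and $c_\nu$ small. Choose a partition from (K$_q$), so that the contribution of $\{s<\bar t\}$ to $c_\nu$ is small. Refine it until the same is true for $c_\mu$, which is possible by dominated convergence. Then take $\Lambda$ large. ∎

## 3. Backward propagation of the terminal constraint

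**Lemma 5.** *Fix $t$ and $r>1$. Let*

$$
X_s=X_t+\int_t^sh_u\,du+\int_t^sZ_u\,dW(u),\qquad A_s=\int_t^sa(t,u)|Z_u|\,du ,
$$

*where $X_t$ is $\mathcal F_t$-measurable, $h$ and $Z$ are progressive, and $|h_u|\le b(t,u)|Z_u|$. Assume that $|X_t|+\|Z\|_{L^2(t,T)}\in L^r(\Omega)$, and that*

$$
|X_T|\le A_T+\xi
$$

*for some nonnegative $\xi\in L^r(\Omega)$. Suppose that $n=1$ or $\kappa(t)>0$. Then almost surely*

$$
|X_s|\le C_0\big(A_s+(E_s\xi^r)^{1/r}\big),\qquad t\le s\le T. \tag{7}
$$

*One may take $C_0=\exp\frac{(\alpha+\beta)^2}{2(r-1)}$ if $n=1$, and $C_0=\kappa(t)^{-r/(r-1)}$ if $\kappa(t)>0$.*

*Proof.* By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities, $\sup_s|X_s|+A_T\in L^r$.

**Step 1: a Girsanov estimate.** Let $V$ be a real Itô process with $\sup_s|V_s|\in L^r$ and

$$
dV=m\,ds+v\cdot dW,\qquad m\ge-\gamma|v|,
$$

where $\gamma\in L^2(t,T)$ is deterministic and nonnegative. We claim that

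$$
V_s\le\exp\Big(\frac1{2(r-1)}\int_s^T\gamma^2du\Big)\big(E_s(V_T^+)^r\big)^{1/r}. \tag{8}
$$

Put $\theta=\gamma v/|v|$, with $\theta=0$ where $v=0$. Let $D$ be the stochastic exponential of $\int_t^\cdot\theta\cdot dW$. Since $|\theta|\le\gamma$, the process $D$ is a martingale, and with $r'=r/(r-1)$,

$$
E_s(D_T/D_s)^{r'}\le\exp\Big(\frac{r'(r'-1)}2\int_s^T\gamma^2du\Big).
$$

Under $Q=D_T\cdot P$, the drift of $V$ is $m+\gamma|v|\ge0$. By Hölder's inequality, $\sup_s|V_s|\in L^1(Q)$. Hence $V$ is a $Q$-submartingale and $V_s\le E_s[(D_T/D_s)V_T^+]$. The conditional Hölder inequality gives (8).

**Step 2: the case $n=1$.** For $V=\pm X-A$ we have $|v|=|Z|$, $m\ge-(a+b)|Z|$ and $V_T\le\xi$. Applying (8) with $\gamma=a+b$ to both signs gives (7).

**Step 3: the case $\kappa(t)>0$.** For $\varepsilon>0$ put

$$
\rho=(|X|^2+\varepsilon^2)^{1/2},\qquad e=X/\rho,\qquad \zeta=Z^\top e,\qquad \eta=(|Z|^2-|\zeta|^2)^{1/2}.
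$$

Since $|e|\le1$, the quantity $\eta$ is well defined, and $|Z|\le|\zeta|+\eta$. Itô's formula gives

$$
d\rho=\Big(e\cdot h+\frac{\eta^2}{2\rho}\Big)ds+\zeta\cdot dW .
$$

Let $V=k\rho-A$, so that $v=k\zeta$. Using $k'=\sigma^2k/2$ and $kb+a=k\sigma$, its drift satisfies

$$
m\ \ge\ k\Big(\frac{\sigma^2\rho}2+\frac{\eta^2}{2\rho}-\sigma|Z|\Big)
\ \ge\ k\sigma(\eta-|Z|)\ \ge\ -\sigma|v| .
$$

Also $V_T\le\xi+\varepsilon$, because $k(T)=1$. Apply (8) with $\gamma=\sigma$, use (6), and let $\varepsilon\downarrow0$. This yields

$$
k(s)|X_s|\le A_s+k(s)^{-1/(r-1)}(E_s\xi^r)^{1/r}.
$$

Since $\kappa(t)\le k(s)\le1$, we obtain (7). In both cases, continuity shows that the bound holds for all $s$ simultaneously. ∎

## 4. Proof of Theorem 1

Define

$$
G(U)(t)=\int_t^Tg\big(t,s,Y(s),Z(t,s),Z(s,t)\big)\,ds .
$$

We have $G(0)\in L^{p,q}$ and

$$
|G(U)-G(U')|\le2\mathcal V(U-U')+(\alpha+\beta)[U-U'].
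$$

By Lemma 4, $G:\mathcal M^{p,q}\to L^{p,q}$ is Lipschitz, say with constant $L$. For $\lambda\in[0,1]$ put $\Phi_\lambda=J-\lambda G$. Equation (1) is $\Phi_1(U)=\psi$.

We first prove that

$$
\|U-U'\|\le C\|\Phi_\lambda(U)-\Phi_\lambda(U')\|_{p,q} \tag{9}
$$

for all $U,U'\in\mathcal M^{p,q}$, with $C$ independent of $\lambda$. Write $\widetilde U=(\widetilde Y,\widetilde Z)=U-U'$ and

$$
\xi=|\Phi_\lambda(U)-\Phi_\lambda(U')|+2\mathcal V\widetilde U .
$$

Fix $1<r<p\wedge q$. For a.e. $t$, both $[\widetilde U](t)$ and $\xi(t)$ belong to $L^r(\Omega)$.

**Step 1: a pointwise bound.** For $i=0,1$ let

$$
H_i(t,s)=\lambda\big[g_i(t,s,Y(s),Z(t,s),Z(s,t))-g_i(t,s,Y(s),Z'(t,s),Z(s,t))\big].
$$

Then $|H_0|\le a|\widetilde Z|$ and $|H_1|\le b|\widetilde Z|$. The map $(s,\omega)\mapsto Z(s,t)$ is $\mathcal B([0,T])\otimes\mathcal F_t$-measurable, so $H_1(t,\cdot)$ is progressive on $[t,T]$. Set

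$$
X(t,s)=\widetilde Y(t)-\int_t^sH_1(t,u)\,du+\int_t^s\widetilde Z(t,u)\,dW(u),\qquad
A(t,s)=\int_t^sa(t,u)|\widetilde Z(t,u)|\,du .
$$

The definition of $\Phi_\lambda$ and the Lipschitz bounds in $y,\hat z$ give

$$
X(t,T)=\int_t^TH_0(t,u)\,du+\Theta(t),\qquad|\Theta(t)|\le\xi(t). \tag{10}
$$

Thus $|X(t,T)|\le A(t,T)+\xi(t)$. In cases (i) and (ii), Lemma 5 gives (7) for a.e. $t$, with $C_0$ independent of $t$ and $\lambda$.

In case (iii), $H_1=0$, so $X(t,\cdot)$ is a martingale. The arguments of $g_0$ in $H_0(t,u)$ are $\mathcal F_u$-measurable, and they are integrable for a.e. $(t,u)$. Approximating them in $L^1$ by simple variables shows that $E_uH_0(t,u)=0$. Conditioning (10) on $\mathcal F_s$ therefore gives

$$
|X(t,s)|=\Big|E_s\int_t^sH_0(t,u)\,du+E_s\Theta(t)\Big|\le A(t,s)+E_s\xi(t).
$$

In all three cases we conclude that

$$
|X(t,s)|\le C_0\big(A(t,s)+\xi^*(t)\big),\qquad \xi^*(t):=\sup_s\big(E_s\xi(t)^r\big)^{1/r}. \tag{11}
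$$

Let $w\ge1$ be any deterministic step function. Apply (5) to $(w\xi)^r$ with exponents $p/r$ and $q/r$. This gives

$$
\|w\xi^*\|_{p,q}\le C\|w\xi\|_{p,q}, \tag{12}
$$

with $C$ independent of $w$.

**Step 2: a forward induction.** Let $\delta>0$, to be chosen below, and let $N=\lfloor(\alpha+\beta)^2/\delta^2\rfloor+1$. Define the deterministic measurable times

$$
s_j(t)=T\wedge\inf\Big\{s\in[t,T]:\int_t^s(a+b)^2(t,u)\,du\ge j\delta^2\Big\},\qquad 0\le j\le N,
$$

with $\inf\emptyset=\infty$. Then $s_0=t$, $s_N=T$ and $\int_{s_{j-1}}^{s_j}(a+b)^2du\le\delta^2$. Put

$$
S_j(t)=\Big(\int_{s_{j-1}(t)}^{s_j(t)}|\widetilde Z(t,u)|^2du\Big)^{1/2},\qquad x_j=\|wS_j\|_{p,q}<\infty .
$$

By Cauchy–Schwarz, $A(t,s_j)\le\delta\sum_{i\le j}S_i(t)$. Hence (11) gives

$$
\begin{aligned}
\Big|\int_{s_{j-1}}^{s_j}\widetilde Z(t,u)\,dW(u)\Big|
&\le|X(t,s_j)|+|X(t,s_{j-1})|+\delta S_j(t)\\
&\le2C_0\,\xi^*(t)+(2C_0+1)\,\delta\sum_{i\le j}S_i(t).
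\end{aligned}
$$

Multiply by $w(t)$ and use (4) and (12). We get

$$
x_j\le C_1\Big(\|w\xi\|_{p,q}+\delta\sum_{i\le j}x_i\Big),
$$

where $C_1$ does not depend on $\delta,j,w,\lambda$. Choose $\delta=1/(2C_1)$. Then $x_j\le2C_1\|w\xi\|_{p,q}+\sum_{i<j}x_i$, and induction yields

$$
\sum_{j=1}^Nx_j\le2^{N+1}C_1\|w\xi\|_{p,q}.
$$

This controls $\widetilde Z(t,s)$ for $s>t$.

Taking $s=t$ in (11) gives $|\widetilde Y|\le C_0\xi^*$. For the region $s<t$, apply (4) to

$$
\int_0^t\widetilde Z(t,s)\,dW(s)=\widetilde Y(t)-E\widetilde Y(t),
$$

and use $\|wE\widetilde Y\|_{L^q}\le\|w\widetilde Y\|_{p,q}$. Altogether,

$$
\|w[\widetilde U]\|_{p,q}\le C_2\|w\xi\|_{p,q},
$$

with $C_2$ independent of $w$ and $\lambda$.

**Step 3: absorbing the Volterra terms.** Choose $w$ from Lemma 4 with $\eta=1/(4C_2)$. Then

$$
\|w[\widetilde U]\|_{p,q}\le C_2\big\|w\big(\Phi_\lambda(U)-\Phi_\lambda(U')\big)\big\|_{p,q}+\tfrac12\|w[\widetilde U]\|_{p,q}.
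$$

The left side is finite, and $w$ is bounded above and below. This proves (9).

**Step 4: continuation.** The map $\Phi_0=J$ is bijective. If $\Phi_\lambda$ is bijective, its inverse is $C$-Lipschitz by (9). The equation $\Phi_{\lambda'}(U)=\psi$ is equivalent to

$$
U=\Phi_\lambda^{-1}\big(\psi+(\lambda'-\lambda)G(U)\big).
$$

The right side is a contraction when $|\lambda'-\lambda|CL\le1/2$. After finitely many steps, $\Phi_1$ is bijective. The two estimates in the theorem are (9) with $\lambda=1$ and $U'=0$ or $U'=\bar U$. ∎

## 5. Proof of Theorem 2

Identify $\mathbb R^n$ with $\mathbb C\times\mathbb R^{n-2}$, and let $B$ be the first coordinate of $W$. For $z\in\mathbb R^{n\times d}$, put $\pi z=z_{11}+iz_{21}$. The generators and free terms below take values in $\mathbb C\times\{0\}$.

Whenever $k_t(s)>0$, define

$$
R_s=R(t,s)=\exp\Big(i\int_s^T\sigma(t,u)\,dB(u)\Big).
$$

The integral exists by (6). Set

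$$
g_0(t,s,z)=-i\,a(t,s)\,\mathbf 1_{\{s>\tau(t)\}}\,R(t,s)\,\pi z,\qquad
g_1(t,s,z)=-i\,b(t,s)\,\pi z, \tag{13}
$$

and take both to be zero on the discarded null set of $t$. Since $|R|=1$, assumption (G) holds with the given $a,b$ and with $\mu=\nu=0$.

### 5.1 An identity satisfied by every solution

Let $U\in\mathcal M^{p,q}$ solve (1) with generator (13). For a.e. $t$, the equation holds and $[U](t)$ is integrable. Fix such a $t$, and retain only the $\mathbb C$-component of the equation. Put $\zeta_u=\pi Z(t,u)$ and

$$
X_s=Y(t)+i\int_t^sb\,\zeta_u\,du+\int_t^sZ(t,u)\,dW(u).
$$

Then $E\sup_s|X_s|<\infty$, and (1) reads

$$
X_T=\psi(t)-i\int_\tau^TaR_u\zeta_u\,du. \tag{14}
$$

Fix $s$ with $k(s)>0$. For $u\in[s,T]$ define the adapted process

$$
N_u=k(u)\exp\Big(-i\int_s^u\sigma\,dB\Big)=k(u)\overline{R_s}R_u .
$$

By (6), $dN=-i\sigma N\,dB$. The drift of $NX$ is therefore

$$
i(b-\sigma)N_u\zeta_u=-i\,a\,\overline{R_s}R_u\zeta_u .
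$$

We have $|N|\le1$, and both $\sup|X|$ and $\int a|\zeta|\,du$ are integrable. So the local martingale part of $NX$ has an integrable supremum and is a martingale. Consequently,

$$
E[\overline{R_s}X_T]=k(s)EX_s-iE\int_s^Ta\,\overline{R_s}R_u\zeta_u\,du .
$$

Substituting (14) gives

$$
E[\overline{R_s}\psi(t)]=k(s)EX_s+iE\int_\tau^sa\,\overline{R_s}R_u\zeta_u\,du. \tag{15}
$$

### 5.2 Nonexistence

**Case 1: $\kappa>0$ a.e.** Taking $s=\tau=t$ in (15) gives

$$
\kappa(t)\,EY(t)=E\big[\overline{R(t,t)}\,\psi(t)\big].
$$

Since $\kappa_*=0$, the function $1/\kappa$ is not essentially bounded. Hence there is $f\in L^q(0,T)$ with $f/\kappa\notin L^q(0,T)$. Take $\psi(t)=f(t)R(t,t)$, which lies in $L^{p,q}$. A solution would satisfy $EY=f/\kappa$, contradicting $\|EY\|_{L^q}\le\|Y\|_{p,q}<\infty$.

**Case 2: $\{\kappa=0\}$ has positive measure.** For $t$ in this set, $k$ increases continuously from $0$ to $1$ on $[\tau,T]$. Let $u_j=\max\{s:k(s)=4^{-j}\}$, and define

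$$
\psi(t)=\sum_{j\ge1}2^{-j}R_{u_j}.
$$

Put $\psi(t)=0$ for all other $t$. Then $\psi$ is measurable and $|\psi|\le1$.

For $s,u\in(\tau,T]$,

$$
E[\overline{R_s}R_u]=\exp\Big(-\tfrac12\Big|\int_s^u\sigma^2\,dv\Big|\Big)>0 .
$$

Therefore $E[\overline{R_{u_j}}\psi(t)]\ge2^{-j}$.

If a solution existed, then (15), Cauchy–Schwarz and the last inequality in (6) would give, for a.e. such $t$,

$$
\big|E[\overline{R_s}\psi(t)]\big|\le k(s)\,E\Big(\sup_u|X_u|+[U](t)\Big)=:C(t)\,k(s),
$$

with $C(t)<\infty$. Thus $2^{-j}\le C(t)4^{-j}$ for every $j$, which is impossible.

This proves (a) and the first assertion of (b).

### 5.3 Nonuniqueness

Fix $\lambda>1$ and put $\varepsilon=(1-1/\lambda)e^{-\beta^2/2}\in(0,1)$. For $t$ with $\kappa(t)=0$, let $s_0=\max\{s:k(s)=\varepsilon\}$. On $[s_0,T]$ define

$$
\rho(s)=\exp\int_{s_0}^s\big(\tfrac12\sigma^2-b\sigma\big)du,\qquad
X_s=\rho(s)\exp\Big(i\int_{s_0}^s\sigma\,dB\Big),\qquad \zeta_s=i\sigma X_s .
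$$

For $s<s_0$ put $X_s=1$ and $\zeta_s=0$. Itô's formula gives

$$
dX=ib\,\zeta\,ds+\zeta\,dB,\qquad X_T=\rho(T)R_{s_0}. \tag{16}
$$

By (6), $(k\rho)'=k\rho\,\sigma(\sigma-b)=a\sigma\rho$. Hence

$$
I:=\int_{s_0}^Ta\sigma\rho\,ds=\rho(T)-\varepsilon .
$$

Since $\frac12\sigma^2-b\sigma\ge-\frac12b^2$, we have $\rho(T)\ge e^{-\beta^2/2}$. The choice of $\varepsilon$ then gives $I\ge\rho(T)/\lambda$. Thus $c(t):=\rho(T)/I$ lies in $(1,\lambda]$. Using $R_sX_s=\rho(s)R_{s_0}$, we find

$$
c(t)\int_{s_0}^T(-i)\,aR_s\zeta_s\,ds=c(t)\,I\,R_{s_0}=X_T. \tag{17}
$$

For these $t$, let $Y(t)=1\in\mathbb C$. Let $Z(t,s)$ have first column $(\zeta_s,0)$ and all other columns zero. For all other $t$, put $Y(t)=0$, $Z(t,\cdot)=0$ and $c(t)=1$.

By (16) and (17), this pair solves (1) with $\psi=0$ and generator $c(t)g_0+g_1$. That generator satisfies (G) with kernels $(\lambda a,b)$. The M-condition holds because $Y$ is deterministic and $Z(t,s)=0$ for $s<t$. Finally, (6) gives $\rho\le1/\varepsilon$ and

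$$
\int_0^T|Z(t,s)|^2ds\le2\varepsilon^{-2}\log(1/\varepsilon).
$$

So this nonzero solution belongs to every $\mathcal M^{p,q}$. ∎

## 6. Proof of Corollary 3

The function $x\mapsto x^2e^{1-x^2}$ increases strictly from $0$ to $1$ on $[0,1]$, so $\alpha_*$ is well defined.

**Sufficiency.** Choose $x$ with $\alpha_0<x<\alpha_*(\beta_0)$, and put $c=x^2/(1-x^2)$. On $(\tau,T]$, Cauchy–Schwarz gives

$$
(k^2)'=(a+bk)^2\le\Big(\frac{a^2}c+b^2\Big)(c+k^2).
$$

Integrating, we get $c+k(s)^2\ge(c+1)\exp(-x^2/c-\beta_0^2)$. Equivalently,

$$
k(s)^2\ge\frac{e^{x^2-1-\beta_0^2}-x^2}{1-x^2}.
$$

The right side is positive because $x<\alpha_*(\beta_0)$, and it does not depend on $t$ or $s$. Hence $\kappa_*>0$, and Theorem 1 applies.

**Necessity.** By Theorem 2, it suffices to find kernels with $\alpha=\alpha_*(\beta_0)$, $\beta=\beta_0$ and $\kappa=0$ on $[0,T/2]$. Take $a=b=0$ for $t>T/2$. For $t\le T/2$, write $\phi=(s-t)/(T-t)$.

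If $\beta_0=0$, take $a=(T-t)^{-1/2}$ and $b=0$. Then $\alpha=1$ and $k^2=\phi$, so $\kappa(t)=0$.

If $\beta_0>0$, put $x=\alpha_*(\beta_0)<1$ and $c=x^2/(1-x^2)$, and take

$$
a=\frac1{\sqrt{T-t}}\,\frac c{c+\phi},\qquad b=\frac1{\sqrt{T-t}}\,\frac{\sqrt\phi}{c+\phi}.
$$

Then $(a+b\sqrt\phi)^2=1/(T-t)$, so again $k^2=\phi$ and $\kappa(t)=0$. Moreover,

$$
\int_t^Ta^2ds=\frac c{1+c}=x^2,
$$

$$
\int_t^Tb^2ds=\log\frac{1+c}c-\frac1{1+c}=-\log x^2-(1-x^2)=\beta_0^2 .
$$

This completes the proof. ∎

These kernels are bounded. So at the threshold itself, existence can fail for a uniformly Lipschitz linear generator and a bounded free term.

## 7. Further comparison with [1]

For Type-I equations with any $p>1$, and for Type-II equations with $p\le2$, Theorem 1 with $q=p$ contains [1, Theorem 3.1]. We now discuss the remaining range.

**Type II in $\mathcal M^{p,p}$ with $p>2$.** The bootstrap argument of [1] works under our conditions. Assume the hypotheses of Theorem 1 with $q=2$, and let $\psi\in L^{p,p}$. Assume also that $\mu$ satisfies the integrability condition in (K$_p$), and that

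$$
|g(t,s,0,0,\hat z)|\le L_0(t,s)+C\nu(t,s)|\hat z|^{2/p},\qquad \int_\cdot^TL_0(\cdot,s)\,ds\in L^{p,p}.
$$

Then the solution $U\in\mathcal M^{p,2}$ belongs to $\mathcal M^{p,p}$.

To see this, freeze $\hat z=Z(s,t)$ in the generator. By Hölder's inequality,

$$
\Big(\int_t^T\nu|Z(s,t)|^{2/p}ds\Big)^p\le\Big(\int_t^T\nu^{p'}ds\Big)^{p-1}\int_t^T|Z(s,t)|^2ds,\qquad p'=\frac p{p-1}<2 .
$$

So the frozen Type-I equation satisfies the hypotheses of Theorem 1 for both $q=p$ and $q=2$. Its solution in $\mathcal M^{p,p}$ equals $U$, by uniqueness in $\mathcal M^{p,2}$.

The extra condition on $\mu$ is used in the argument of [1], although it is not listed there for this case. It cannot be omitted. For $g=t^{-\gamma}y$ and $\psi=1$, with $1/p<\gamma<1/2$, the solution satisfies $Y(t)\ge t^{-\gamma}(T-t)$, so $Y\notin L^p(0,T)$.

**Why $q\le2$ is needed for Type II.** Take $n=d=1$, $g=f(\hat z)$ with $f$ Lipschitz, and $\psi(t)=\int_0^th\,dW$ with deterministic $h\in L^2(0,T)$. The solution is

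$$
Y(t)=\psi(t)+(T-t)f(h(t)),\qquad Z(t,s)=h(s)\mathbf 1_{\{s<t\}}.
$$

If $q>2$, $f(\hat z)=\hat z$ and $h\notin L^q(0,T/2)$, there is no solution in $\mathcal M^{p,q}$.

Next take $f(\hat z)=|\hat z|\wedge1$, $h=\mathbf 1_{[0,\varepsilon]}$ and $p>2$. Then $\|\psi\|_{p,p}=O(\varepsilon^{1/2})$, whereas $\|Y\|_{p,p}$ is of order $\varepsilon^{1/p}$. Thus the linear $\mathcal M^{p,p}$ estimates stated in [1] do not hold in this range, even with sublinear growth. The $\mathcal M^{p,2}$ estimates of Theorem 1 replace them.

**The scope of the sharpness statement.** Theorem 2 and Corollary 3 concern all decompositions $g=g_0+g_1$ with the given Lipschitz bounds, as in hypothesis (H3) of [1]. One may instead prescribe $g_1=E_sg$. Theorem 1 still applies to that choice. Recentering the generator (13) gives a counterexample with kernels at most $(2a,a+b)$, so systems need a size restriction in that subclass too. Case (iii) shows that its optimal threshold is different, and we do not determine it here.
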